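\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Real}{Re}
\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\N}{{\mathbf N}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Dss}{{\mathcal D[[s]]}}
\newcommand{\DR}{{\mathcal{DR}}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\OO}{{\mathcal O}}

\begin{document}
\title{The Divisor Matrix, Divided Differences and $\SL(2,\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Sin and Thompson that
$\SL(2,\Z)$ acts on analytic Dirichlet series by integer matrices, with
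the standard unipotent element represented by the divisor matrix. The
generator of order four is defined by a closed formula, and no Jordan
form is used. The cubic equation attached to the action is then read off
from the formula.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this note is an action of $G=\SL(2,\Z)$ on Dirichlet
series. Multiplication by the Riemann zeta function
$\zeta=\sum_{n\geq1}n^{-s}$ is a linear operator on such series. Its
matrix is the \emph{divisor matrix} $D$, whose $(i,j)$ entry is $1$ when
$i\mid j$ and is $0$ otherwise. Thompson \cite{Th} placed $D$ in an
infinite dihedral group of operators which preserve convergence. Sin and
Thompson \cite{ST} then found a representation $\rho$ of $G$, by integer
matrices of polynomial growth, which sends
$T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to $D$ and
has a filtration by standard modules. Their result is
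Theorem~\ref{main} below.

The proof in \cite{ST}, which is the only one known to us, makes two
changes of basis. The first brings $D$ to Jordan form, and is inverted
by means of identities for ordered factorizations. The second brings to
Jordan form the image of $T$ in an auxiliary representation by block
matrices, and is inverted by a calculation with Laurent series. Since
similarity can destroy polynomial growth, both transition matrices and
both inverses have to be computed and estimated.

We shall make no change of basis. By the Euler factor at $2$, replacing
$2^{-s}$ by $1-(1-2^{-s})\zeta^2$ defines an involution
$f\mapsto\bar f$ of the ring of formal Dirichlet series with
$\bar\zeta=\zeta^{-1}$. We let
$S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ act by
\begin{equation}\label{formula}
f\longmapsto\frac{f-\bar f}{\zeta-\zeta^{-1}}-\varphi\bar f,
\qquad
\varphi=(\zeta-1)\sum_{k\geq0}c_k(2-\zeta-\zeta^{-1})^k,
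\end{equation}
where the $c_k$ are the Catalan numbers. The division is exact, because
$x-y$ divides $x^k-y^k$. The group relations take a few lines to check,
the growth condition follows from $\zeta(3)\leq\frac54$, and the
filtration is a formal consequence of the relations. The proof uses no
result of \cite{ST}. It relies only on the usual presentation of $G$ and
on the recurrence and closed form for $c_k$.

Two further sections are not needed for the main theorem. In the first
we recover the description in \cite{ST} of the orbit of $\zeta$,
including the cubic equation whose curve is studied in \cite{ST2}. In
the second we show that our representation coincides with that of
\cite{ST}.

Several ingredients come from earlier work. The special role of the
prime $2$, the relation $TS=1+ST^{-1}$ and the Catalan numbers
(recognized by Serre) all occur in \cite{ST}. The existence of an
involution inverting $D$ is due to Thompson \cite{Th}. We know that
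paper through the account in \cite{ST}, and we do not claim that our
involution is new. The quotient in (\ref{formula}) is a divided
difference in the sense of Bernstein, Gelfand and Gelfand \cite{BGG} and
of Demazure \cite{De}. The device of adding a multiple of the
reflection, so as to obtain a prescribed quadratic relation, is borrowed
from the Demazure--Lusztig operators for affine Hecke algebras
\cite{L1,L2}. Our contribution is to apply it directly to Dirichlet
series.

\section{Basic definitions and notation}\label{notation}
We write $\Dss$ for the ring of formal Dirichlet series
$f=\sum_{n\in\N}f(n)n^{-s}$ over $\C$, where $\N=\{1,2,\ldots\}$. Let
$\ord f$ be the least $n$ with $f(n)\neq0$, and let $\ord0=\infty$. As
$\ord(fh)=\ord f\cdot\ord h$, the ring is an integral domain. Infinite
sums in $\Dss$ will always have terms whose orders tend to infinity, so
they may be rearranged and multiplied term by term. We put
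\[
\norm f=\sum_{n\in\N}\abs{f(n)}\,n^{-3}\in[0,\infty].
\]
This is countably subadditive, and $\norm{fh}\leq\norm f\,\norm h$. From
$\zeta(3)\leq1+\frac18+\int_2^\infty t^{-3}\,dt=\frac54$ and
$\zeta^{-1}=\sum_n\mu(n)n^{-s}$ we have
\begin{equation}\label{zetanorm}
\norm{\zeta^{\pm1}}\leq\tfrac54,\qquad\norm{\zeta-1}\leq\tfrac14.
\end{equation}

Let $\A$ be the ring of column-finite complex matrices
$A=(a_{i,j})_{i,j\in\N}$. It acts on the left of the space $E$ of
finitely supported columns, whose standard basis is $\{e_n\}_{n\in\N}$.
We identify the $i$th row of a matrix with the series
$A_i=\sum_ja_{i,j}j^{-s}$. Column-finiteness then means that
$\ord A_i\to\infty$, and $\A$ acts faithfully on the right of $\Dss$ by
$fA=\sum_if(i)A_i$. In particular, $fD^{\pm1}=\zeta^{\pm1}f$.

As in \cite{ST}, $\DR_0$ denotes the set of $A\in\A$ for which there
are constants $C,c>0$ such that
\[
a_{i,j}=0\quad\text{for $i>Cj^c$},\qquad
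\abs{a_{i,j}}\leq Cj^c\quad\text{for all $i,j$}.
\]
It contains $D^{\pm1}$ and is closed under products. Indeed, if $A$ and
$A'$ admit the constants $C,c$, and $N=Cj^c$, then
$(AA')_{i,j}=\sum_{k\leq N}a_{i,k}a'_{k,j}$ is zero for $i>CN^c$ and has
modulus at most $CN^{c+2}$. By the same count, $\DR_0$ preserves the
series with polynomially bounded coefficients. These are the
\emph{analytic} series, the ones which converge for some $s$.

\section{An action of $\SL(2,\Z)$ on Dirichlet series}
We shall use the classical presentation \cite[I.4.2]{Se}
\begin{equation}\label{presentation}
G=\langle S,T\mid S^4=(ST)^6=1,\ S^2=(ST)^3\rangle.
\end{equation}
The theorem to be proved is \cite[Theorem 3.1]{ST}.

\begin{theorem}[Sin and Thompson]\label{main}
There is a homomorphism $\rho:G\to\A^\times$ such that:
\begin{enumerate}
\item[(a)] $E$ is the union of a chain $0=E_0\subset E_1\subset\cdots$
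of $\C G$-submodules in which every factor $E_i/E_{i-1}$ is isomorphic
to the standard module $\C^2$;
\item[(b)] $\rho(T)=D$;
\item[(c)] all matrices in $\rho(G)$ have integer entries;
\item[(d)] all matrices in $\rho(G)$ lie in $\DR_0$.
\end{enumerate}
\end{theorem}

The next two sections produce the matrix $\rho(S)$, and the theorem is
deduced in Section~\ref{proofmain}.

\section{An involution which inverts $\zeta$}
Let $\OO$ be the subring of $\Dss$ consisting of the series supported on
odd integers. Put $x=2^{-s}$ and
\[
\omega=\sum_{d\text{ odd}}d^{-s}=(1-x)\zeta.
\]
Thus $x$ is given by the first of the following equations, and we define
$y$ by the second:
\begin{equation}\label{xy}
x=1-\omega\zeta^{-1},\qquad y=1-\omega\zeta.
\end{equation}
Note that $\ord y\geq2$. Each $f\in\Dss$ has a unique expansion
$f=\sum_{k\geq0}f_kx^k$ with $f_k\in\OO$, and we set
\[
\bar f=\sum_{k\geq0}f_ky^k,\qquad
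\partial f=\omega\sum_{k\geq1}f_k\,(x^{k-1}+x^{k-2}y+\cdots+y^{k-1}).
\]
We also write $\delta=\zeta-\zeta^{-1}$, a nonzero series.

\begin{lemma}\label{involution}
\begin{enumerate}
\item[(a)] The map $f\mapsto\bar f$ is a ring homomorphism which
commutes with infinite sums. It satisfies $\bar\zeta=\zeta^{-1}$ and
$\bar{\bar f}=f$.
\item[(b)] $\delta\,\partial f=f-\bar f$ and
$\overline{\partial f}=\partial f$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map is the substitution of $y$ for $x$ in $\Dss=\OO[[x]]$, so it is
a homomorphism fixing $\OO$. It commutes with infinite sums because
$\ord\bar f\geq\ord f$. Applying it to $\omega=(1-x)\zeta$ gives
$\omega=(1-y)\bar\zeta=\omega\zeta\bar\zeta$, whence
$\bar\zeta=\zeta^{-1}$. Then $\bar y=x$ by (\ref{xy}), and so
$\bar{\bar f}=f$.

By (\ref{xy}) we have $\delta\omega=x-y$, and therefore
$\delta\,\partial f=\sum_kf_k(x^k-y^k)=f-\bar f$. Both $\delta$ and
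$f-\bar f$ change sign under the involution, so $\partial f$ is fixed.
\end{proof}

\section{Construction of the matrix representing $S$}
The Catalan numbers $c_k=\frac1{k+1}\binom{2k}k\leq4^k$ are the integers
given by $c_0=1$ and $c_{k+1}=\sum_{i+j=k}c_ic_j$. Put
\[
u=\zeta+\zeta^{-1}-2=(\zeta-1)^2\zeta^{-1},\qquad
g=\sum_{k\geq0}c_k(-u)^k,\qquad\varphi=(\zeta-1)g.
\]
The sum makes sense since $\ord u=4$, and the recurrence says that
\begin{equation}\label{catalan}
g+ug^2=1.
\end{equation}
As $\bar u=u$, we have $\bar g=g$ and $\bar\varphi=(\zeta^{-1}-1)g$.
Hence
\begin{equation}\label{phi}
\varphi-\bar\varphi=\delta g,\qquad\varphi\bar\varphi=-ug^2.
\end{equation}

Let $B=(b_{i,j})$ be the matrix whose row of index $i=2^kd$, with $d$
odd, is
\begin{equation}\label{rows}
B_i=d^{-s}\Bigl(\omega\sum_{a=0}^{k-1}x^ay^{k-1-a}-\varphi y^k\Bigr).
\end{equation}

\begin{lemma}\label{bounds}
The $b_{i,j}$ are integers, with $b_{i,j}=0$ for $i>2j$ and
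$\abs{b_{i,j}}\leq2j^3$. Thus $B\in\DR_0$. Its action on $\Dss$ is
\begin{equation}\label{action}
fB=\partial f-\varphi\bar f.
\end{equation}
\end{lemma}
\begin{proof}
Every series in (\ref{rows}) has integer coefficients, and
$\ord B_i\geq2^{k-1}d=i/2$. Equation (\ref{action}) follows by summing
$f(i)B_i$ over $i$. It remains to show that $\norm{B_i}\leq2$, since
$\abs{b_{i,j}}\leq\norm{B_i}\,j^3$. We have $\norm x=\frac18$ and, by
(\ref{zetanorm}),
\begin{gather*}
\norm\omega\leq\tfrac54,\qquad
\norm y=\norm{\omega\zeta}-1\leq\tfrac9{16},\qquad
\norm u\leq\tfrac5{64},\\
\norm\varphi\leq\tfrac14\sum_{k\geq0}\bigl(\tfrac5{16}\bigr)^k
=\tfrac4{11}.
\end{gather*}
Consequently
$\norm{B_i}\leq\frac54\sum_{a\geq0}8^{-a}+\frac4{11}
=\frac{10}7+\frac4{11}<2$.
\end{proof}

\begin{lemma}\label{relations}
$B^2=-I$ and $DB=I+BD^{-1}$.
\end{lemma}
\begin{proof}
Let $f\in\Dss$ and $h=fB=\partial f-\varphi\bar f$. By
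Lemma~\ref{involution}, $\bar h=\partial f-\bar\varphi f$. Using
(\ref{phi}), we find
\[
\delta\,\partial h=h-\bar h
=\varphi(f-\bar f)-(\varphi-\bar\varphi)f
=\delta\,(\varphi\,\partial f-gf).
\]
Cancelling $\delta$, and using (\ref{phi}) and (\ref{catalan}), we
obtain
\[
hB=\partial h-\varphi\bar h=-gf+\varphi\bar\varphi f=-(g+ug^2)f=-f.
\]
This is the first relation. Next,
\[
\delta\,\partial(\zeta f)=\zeta f-\zeta^{-1}\bar f
=\delta f+\zeta^{-1}(f-\bar f),
\]
so $\partial(\zeta f)=f+\zeta^{-1}\partial f$. Subtracting
$\varphi\,\overline{\zeta f}=\zeta^{-1}\varphi\bar f$ gives
$(\zeta f)B=f+\zeta^{-1}(fB)$, which is the second relation.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}
By Lemma~\ref{relations}, the matrix $U=DB$ has inverse $-BD^{-1}$ and
satisfies $U+U^{-1}=I$. Hence $U^3=-I$. As $BD$ is conjugate to $U$, we
get $(BD)^3=-I=B^2$. By (\ref{presentation}) there is a homomorphism
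$\rho:G\to\A^\times$ with $\rho(S)=B$ and $\rho(T)=D$, so (b) holds.
Every element of $\rho(G)$ is a product of the matrices $\pm B$ and
$D^{\pm1}$. These are integral and lie in $\DR_0$, by
Lemma~\ref{bounds}, and (c) and (d) follow.

For (a), suppose that a submodule $E_{i-1}$ of dimension $2(i-1)$ has
been chosen. Let $n$ be least with $e_n\notin E_{i-1}$, let $v$ be the
image of $e_n$ in $E/E_{i-1}$, and let $w=Bv$. Since $D$ is upper
unitriangular, $Dv=v$. Together with Lemma~\ref{relations}, this gives
\[
Bv=w,\qquad Bw=-v,\qquad Dv=v,\qquad Dw=v+BD^{-1}v=v+w.
\]
The vectors $v$ and $w$ are independent, because $v\neq0$ and $D-I$
annihilates $v$ but not $w$. They therefore span a submodule on which
$S$ and $T$ act by their standard matrices. We take $E_i$ to be its
preimage in $E$. The integer $n$ increases at every step, so the union
of the $E_i$ is $E$. \qed

\section{The orbit of $\zeta$ and the cubic equation}
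By (\ref{action}), $1\,\rho(-S)=\varphi$, while $1\,\rho(T)=\zeta$. So
$1$, $\zeta$ and $\varphi$ lie in one orbit. The following theorem was
obtained in \cite[Sections 9 and 10]{ST}, the cubic equation by a long
summation of binomial coefficients.

\begin{theorem}\label{orbit}
We have
\begin{equation}\label{cubic}
(\zeta-1)\varphi^2+\zeta\varphi-\zeta(\zeta-1)=0.
\end{equation}
Every series in the orbit of $\zeta$ is an integral linear combination
of the series $\zeta^m$ and $\varphi\zeta^m$, $m\in\Z$.
\end{theorem}
\begin{proof}
Multiplying (\ref{catalan}) by $\zeta(\zeta-1)$ gives (\ref{cubic}). Let
$L$ be the additive group generated by the matrices $D^m$ and $BD^m$,
$m\in\Z$. Lemma~\ref{relations} gives
\[
B^2=-I,\qquad DB=I+BD^{-1},\qquad D^{-1}B=BD-I,
\]
so $L$ is stable under left multiplication by $\pm B$ and $D^{\pm1}$.
Hence $\rho(G)\subseteq L$, and the second assertion follows on taking
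first rows.
\end{proof}

\begin{remark}
The series $\zeta$ and $\varphi$ converge absolutely for
$\Real(s)\geq3$. By analytic continuation, (\ref{cubic}) is therefore an
identity of functions on any half-plane where both converge. The
inclusion $\rho(G)\subseteq L$ and Lemma~\ref{bounds} also show that
$\rho(Y)_{i,j}=0$ for all $Y\in G$ and $i>2j$, which is the sharper form
of (d) noted in \cite[Section 6]{ST}.
\end{remark}

\section{Uniqueness of $\rho$}
\begin{proposition}\label{unique}
The matrix $B$ is the only element of $\A$ which has first row
$-\varphi$, satisfies $DB=I+BD^{-1}$, and commutes with multiplication
by $d^{-s}$ for every odd $d$.
\end{proposition}
\begin{proof}
We have seen that $B$ has the first two properties, and the third is
clear from (\ref{rows}). Let $K$ be the difference of two such matrices.
Then $(\zeta^{-1}f)K=\zeta\,(fK)$, and $K$ commutes with multiplication
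by $\omega$. By (\ref{xy}), $(xf)K=y\,(fK)$. So for $d$ odd, the row of
$K$ of index $2^kd$ is $d^{-s}y^kK_1=0$.
\end{proof}

\begin{remark}
It follows that $\rho$ is the very representation constructed in
\cite{ST}. For this comparison only, we quote from that paper. There $S$
is sent to $Z^{-1}\psi(\tau(S))Z$. In each of $Z$ and $\psi(\tau(S))$,
row $2^kd$ is by definition $d^{-s}$ times row $2^k$, so these matrices
commute with multiplication by $d^{-s}$ for odd $d$. The relation
$TS=1+ST^{-1}$ holds by \cite[Section 9]{ST}, and the negative of the
first row solves (\ref{cubic}) by \cite[Section 10]{ST}. Finally,
$\varphi$ is the only solution of (\ref{cubic}) in $\Dss$. A second
solution $\varphi'$ would satisfy $(\zeta-1)(\varphi+\varphi')=-\zeta$,
and the two sides have different constant terms.
\end{remark}

\begin{thebibliography}{9}
\bibitem{BGG} I. N. Bernstein, I. M. Gelfand and S. I. Gelfand,
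\emph{Schubert cells and cohomology of the spaces $G/P$},
Russian Math. Surveys \textbf{28} (1973), no.~3, 1--26.

\bibitem{De} M. Demazure,
\emph{D\'esingularisation des vari\'et\'es de Schubert
g\'en\'eralis\'ees},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 53--88.

\bibitem{L1} G. Lusztig,
\emph{Equivariant $K$-theory and representations of Hecke algebras},
Proc. Amer. Math. Soc. \textbf{94} (1985), 337--342.

\bibitem{L2} G. Lusztig,
\emph{Affine Hecke algebras and their graded version},
J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{ST} P. Sin and J. G. Thompson,
\emph{The divisor matrix, Dirichlet series and $\SL(2,\Z)$},
in: The Legacy of Alladi Ramakrishnan in the Mathematical Sciences,
Springer, 2010; arXiv:0712.0837. Numbering refers to the arXiv text.

\bibitem{ST2} P. Sin and J. G. Thompson,
\emph{The divisor matrix, Dirichlet series and $\SL(2,\Z)$, II},
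arXiv:0803.1121.

\bibitem{Th} J. G. Thompson,
\emph{Unipotent elements, standard involutions, and the divisor matrix},
Comm. Algebra \textbf{36} (2008).
\end{thebibliography}
\end{document}
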